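\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\msc}{\textsc{msc}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Minimum Scan Cover via Edge Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Minimum Scan Cover} (\msc), the vertices of an embedded graph rotate at bounded speed, and the two ends of each edge must point at each other at some moment. Fekete, Kleist, and Krupke proved that in 1D and 2D the time needed for a graph $G$ is $\Theta(\log\chi(G))$.

We give a short, self-contained proof of this theorem. In the plane, a single rounding turns scan times into edge labels, and the labels yield a vertex coloring. This doubles the known lower bound, to $90^\circ(\lceil\log_2\chi(G)\rceil-2)$, where the factor $90^\circ$ is best possible. On the line, we obtain the known bounds without Stirling's formula. We also derive the accompanying hardness and approximation theorems. For bipartite graphs in 2D, one formula gives a $3$-approximation in place of the $9/2$-approximation, and hardness below $3/2$ follows from a direct axis-parallel reduction.
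\end{abstract}

\section{Introduction}

Two satellites with directional antennas can communicate only while they are aimed at each other, and aiming at the next partner takes time. How long does it take to serve a prescribed set of links? Fekete, Kleist, and Krupke~\cite{FKK} introduced this question as \textsc{Minimum Scan Cover}. Their central result is that, on the line and in the plane, the answer is logarithmic in the chromatic number of the link graph, wherever the satellites are placed.

Their arguments in the plane track the headings of the vertices over time. In this paper, we use only two numbers per edge, its direction and its scan time. Each bound then comes from one formula.

\subsection{Problem Definition}

An instance of \msc\ is a simple graph $G=(V,E)$, $E\neq\emptyset$, whose vertices are distinct points of $\mathbb R^d$. For edges $e,f$ with a common vertex, $\alpha(e,f)\in[0^\circ,180^\circ]$ is the angle they form there. A \emph{scan cover} is a map $S\colon E\to[0,\infty)$ with
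\[
|S(e)-S(f)|\ge\alpha(e,f)\qquad\text{for all adjacent edges } e,f.
\]
Its \emph{scan time} is $\max_e S(e)$, and $\OPT$ is the minimum scan time. We write $\chi=\chi(G)$ and $\log=\log_2$. As in~\cite{FKK}, the approximation algorithms treat angles as exact numbers.

\subsection{Overview of Results and Organization}

We prove the $\Theta(\log\chi)$ theorem of~\cite{FKK} in the following explicit form.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Every instance in 1D satisfies
\[
\lceil\log\chi\rceil\ \le\ \frac{\OPT}{180^\circ}+1\ \le\ \Bigl\lceil\log\chi+\tfrac12\log\log\chi+1\Bigr\rceil .
\]
\item[(b)] Every instance in 2D satisfies
\[
90^\circ\bigl(\lceil\log\chi\rceil-2\bigr)\ <\ \OPT\ <\ 540^\circ\lceil\log\chi\rceil-180^\circ .
\]
\end{enumerate}
\end{theorem}

Part (a) is as in~\cite{FKK}; the middle term is the number of time steps. The lower bound in (b) appears there with $45^\circ$ in place of $90^\circ$. The entire proof consists of Sections~\ref{sec:1Dbounds} and~\ref{sec:2Dbounds} and uses no outside result.

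The main simplification is the planar lower bound. The original proof cuts the schedule into time windows and colors each window by the quadrants of the headings at its midpoint. It then excludes a boundary case and combines the windows through the formula for the cut cover number. We round one number per edge instead, and need no headings, windows, or quadrants. In (a), two elementary estimates replace Stirling's formula with error terms and the transcendental inequality it leads to. The schedules behind both upper bounds are those of~\cite{FKK}, written as formulas.

The other sections are not needed for Theorem~\ref{thm:main}; they treat the results that accompany it in~\cite{FKK}. In 1D, these are the need for the $\log\log\chi$ term (Lemma~\ref{lem:tight1}) and inapproximability (Corollary~\ref{cor:noapx}). In 2D, we show that $90^\circ$ is optimal (Observation~\ref{obs:tight2}), prove hardness for bipartite graphs (Theorem~\ref{thm:hard}), and obtain both approximation algorithms from one schedule (Theorem~\ref{thm:apx}). Section~\ref{sec:high} gives the lower bound in $\mathbb R^d$. We do not revisit the results of~\cite{FKK} on stars, trees, arboricity, or other special graph classes.

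\subsection{Related Work}

The closest work is~\cite{FKK}. Buchin et al.~\cite{Buchin} study energy objectives and practical methods, and reuse the synchronous rotation of~\cite{FKK}. We know of no other proof of the planar bounds, and of no earlier ratio below $9/2$ for the scan time of bipartite graphs in 2D.

The combinatorial tools are classical. Our labelings are the arc colorings of Harner and Entringer~\cite{HE} and Poljak and R\"odl~\cite{PR}, which are equivalent to covers by directed cuts. Lemma~\ref{lem:sets} and the use of sets of equal size come from that theory. Covering a graph by $\lceil\log\chi\rceil$ cuts through the binary digits of a coloring is also standard; see Motwani and Naor~\cite{MN}. Krone~\cite{Krone} studies cut covers of acyclic digraphs and notes that central binomial coefficients can be estimated by induction. The statement of Lemma~\ref{lem:tight1} also follows from his construction with bounded indegree. Finally, our rounding uses a diagonal grid in the plane of times and directions. Such a grid is familiar from the approximation of Lipschitz functions by zigzags, due to Kolmogorov and Tikhomirov~\cite{KT}.

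\section{One-Dimensional Point Sets}

\subsection{Bounds Based on the Chromatic Number}\label{sec:1Dbounds}

Two edges of an oriented graph are \emph{consecutive} if they form a path $u\to v\to w$. An \emph{$N$-labeling} is a map $\ell\colon E\to\{0,\dots,N-1\}$ that gives consecutive edges different labels.

\begin{lemma}\label{lem:sets}
An $N$-labeling of any orientation of $G$ yields a coloring of $G$ with at most $2^N$ colors.
\end{lemma}

\begin{proof}
Color $v$ by the set $A(v)$ of labels on its outgoing edges. The label of an edge $u\to v$ lies in $A(u)$ but not in $A(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Orient all edges from left to right. Adjacent edges form an angle of $180^\circ$ if they are consecutive, and of $0^\circ$ otherwise. So a labeling $\ell$ gives the scan cover $180^\circ\ell$, and a scan cover $S$ gives the labeling $\lfloor S/180^\circ\rfloor$. Hence $\OPT/180^\circ+1$ is the least number of labels, and Lemma~\ref{lem:sets} gives the lower bound.

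Let $N$ be the claimed upper bound, $m=\lceil N/2\rceil$, and $B=\binom Nm$. It suffices to show $B\ge\chi$. Indeed, we can then use $m$-subsets of $\{0,\dots,N-1\}$ as colors, and label $u\to v$ by an element that is in the color of $u$ but not in that of $v$.

Each nonempty subset of a fixed $m$-set can be padded to size $m$ from the other $N-m\ge m-1$ elements. Thus $B\ge2^m-1$, which settles the case $\chi<2^m$. Otherwise $m\le\log\chi$, and for either parity of $N$,
\[
\frac{B}{2^N}=\frac1{4^m}\binom{2m}{m}=\frac12\prod_{j=2}^m\Bigl(1-\frac1{2j}\Bigr)\ge\frac12\prod_{j=2}^m\sqrt{1-\frac1j}=\frac1{2\sqrt m}.
\]
Since $2^N\ge2\chi\sqrt{\log\chi}\ge 2\chi\sqrt m$, we get $B\ge\chi$.
\end{proof}

\subsection{Tightness and Inapproximability}

The term $\frac12\log\log\chi$ is necessary. In~\cite[Section~2.1]{FKK}, this is shown with coefficient $\frac14$ by two averaging steps. On a longer copy of the same instance, the pigeonhole principle suffices.

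\begin{lemma}\label{lem:tight1}
For every $k\ge2$, there is an instance in 1D with $\chi=k$ that needs at least $\log k+\frac12\log\log k$ steps.
\end{lemma}

\begin{proof}
Line up $2^{k^2}+1$ blocks of $k$ points, and join two points whenever their positions within their blocks differ. Then $\chi=k$. Consider an $N$-labeling of the left-to-right orientation with $N$ minimum. Labeling each edge by the position of its tail shows that $N\le k$. So two blocks carry the same sequence $A_1,\dots,A_k$ of sets $A(v)$. The edges between these blocks give $A_i\not\subseteq A_j$ for all $i\ne j$.

By Sperner's theorem~\cite{Sperner}, an $N$-set has at most $\binom N{\lfloor N/2\rfloor}\le2^N/\sqrt N$ pairwise incomparable subsets. Together with $N\ge\log k$, this yields $2^N\ge k\sqrt{\log k}$.
\end{proof}

The next deduction is that of~\cite[Section~2.2]{FKK}, included for completeness. It uses the same theorem of Khot~\cite{Khot}: for every sufficiently large constant $k$, it is NP-hard to color a $k$-colorable graph with $k^{(\log k)/25}$ colors.

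\begin{corollary}\label{cor:noapx}
Unless $P=NP$, \msc\ in 1D has no constant-factor approximation.
\end{corollary}

\begin{proof}
Place a $k$-colorable graph on a line. By Theorem~\ref{thm:main}(a), it has a labeling with at most $3\log k$ labels. A $C$-approximation finds one with at most $3C\log k$ labels, and Lemma~\ref{lem:sets} turns this into a coloring with at most $k^{3C}$ colors. Now choose $k$ large, with $\log k\ge75C$.
\end{proof}

\section{Two-Dimensional Point Sets}

\subsection{Bounds Based on the Chromatic Number}\label{sec:2Dbounds}

A \emph{direction} of an oriented edge $u\to v$ is any real $\theta$ such that $v-u$ is a positive multiple of $(\cos\theta,\sin\theta)$. Let $\|x\|\le|x|$ denote the distance from $x$ to the nearest multiple of $360^\circ$. Adjacent edges with directions $\theta(e)$ and $\theta(f)$ satisfy
\begin{equation}\label{eq:angle}
\alpha(e,f)=
\begin{cases}
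180^\circ-\|\theta(e)-\theta(f)\|&\text{if $e$ and $f$ are consecutive,}\\
\|\theta(e)-\theta(f)\|&\text{otherwise.}
\end{cases}
\end{equation}
The idea for the lower bound is to let the scan time of an edge decide its orientation.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
\emph{Lower bound.} Let $S$ be a scan cover with scan time $T$. The directions of the two orientations of an edge $e$ together form an arithmetic progression with difference $180^\circ$. Let $\theta(e)$ be its unique term in $[S(e),S(e)+180^\circ)$. Orient $e$ accordingly, and set
\[
\ell(e)=\Bigl\lfloor\frac{\theta(e)+S(e)}{180^\circ}\Bigr\rfloor .
\]
Suppose that consecutive edges $e,f$ have the same label. Put $a=\theta(e)-\theta(f)$ and $b=S(e)-S(f)$. The choice of $\theta$ gives $|a-b|<180^\circ$, and the equal labels give $|a+b|<180^\circ$. Hence $|a|+|b|<180^\circ$. But $|b|\ge\alpha(e,f)\ge180^\circ-|a|$ by~\eqref{eq:angle}, a contradiction.

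As $0\le\theta(e)+S(e)<2T+180^\circ$, the map $\ell$ is a $(\lceil T/90^\circ\rceil+1)$-labeling. Lemma~\ref{lem:sets} gives $\lceil\log\chi\rceil<T/90^\circ+2$.

\smallskip
\emph{Upper bound.} Color $G$ by bit strings of length $N=\lceil\log\chi\rceil$. Let $\ell(e)\in\{0,\dots,N-1\}$ be a position in which the colors of the ends of $e$ differ, and orient $e$ from bit $0$ to bit $1$. Edges with the same label are then not consecutive. Take directions $\theta(e)\in[0^\circ,360^\circ)$ and set
\[
S(e)=540^\circ\ell(e)+\theta(e).
\]
Edges with different labels are scanned more than $180^\circ$ apart. Adjacent edges with equal labels are scanned $|\theta(e)-\theta(f)|\ge\alpha(e,f)$ apart, by~\eqref{eq:angle}. So $S$ is a scan cover, with scan time less than $540^\circ(N-1)+360^\circ$.
\end{proof}

\subsection{Tightness and Inapproximability}

The factor $90^\circ$ cannot be increased, even for complete graphs.

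\begin{observation}\label{obs:tight2}
For every $r\ge1$, the complete graph on $4^r$ vertices has a placement in 2D with $\OPT<90^\circ\log\chi$.
\end{observation}

\begin{proof}
Use the points $(i,\varepsilon j)$ for integers $0\le i,j<2^r$. Orient each nonvertical edge to the right and label it $2b$, where $b\in\{0,\dots,r-1\}$ is the highest bit in which its two values of $i$ differ. Orient each vertical edge upwards and label it $2b+1$, with $b$ defined likewise from $j$. This is a $2r$-labeling $\ell$.

Each nonvertical edge has a direction $\varphi(e)\in[-\delta,\delta]$, where $\delta\to0$ as $\varepsilon\to0$. For vertical edges put $\varphi(e)=0$. Let $S=(90^\circ+2\delta)\ell+\varphi+\delta$. Adjacent edges with equal labels are scanned exactly their angle apart. If the labels differ by one, the angle is at most $90^\circ+\delta$ and the time difference is at least that. Otherwise the time difference is at least $180^\circ$. So $S$ is a scan cover, and its scan time tends to $90^\circ(2r-1)$.
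\end{proof}

The next theorem is proved in~\cite[Section~3.1.1]{FKK} by building an abstract instance and simulating its $240^\circ$ angles with fans of leaves. We also reduce from not-all-equal satisfiability with three time steps, but need only the angles $0^\circ$, $90^\circ$, and $180^\circ$.

\begin{theorem}\label{thm:hard}
Unless $P=NP$, \msc\ for bipartite graphs in 2D has no $C$-approximation with a constant $C<3/2$.
\end{theorem}

\begin{proof}
Given triples of Boolean variables, it is NP-complete to decide whether some assignment makes no triple constant~\cite{Schaefer}. We reduce from this problem, at first allowing vertices to share a location.

For each variable $x$, create four \emph{ports} $x^\uparrow,x^\downarrow,x^\rightarrow,x^\leftarrow$ at $(0,1)$, $(0,-1)$, $(1,0)$, $(-1,0)$. Attach to each port a leaf at twice its coordinates. Join each of $x^\uparrow,x^\downarrow$ to each of $x^\rightarrow,x^\leftarrow$ by a two-edge path with its own middle vertex at the origin. For each triple $(x,y,z)$, create a path $p,r,q$ at $(0,2),(2,2),(2,0)$, and add the edges
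\[
px^\uparrow,\quad py^\downarrow,\quad qy^\rightarrow,\quad qz^\leftarrow .
\]
The graph is bipartite, with the ports and the vertices $r$ forming one class. All edges are axis-parallel, so scan times can be rounded down to multiples of $90^\circ$, which we take as the unit. We show that the times $0,1,2$ suffice exactly for yes-instances.

Seen from a port, each edge points inward (towards the origin) or outward, and both kinds occur. So one kind has time $0$ and the other has time $2$. The two edges at a middle vertex need different times. Together, these constraints say precisely that there is a value $t_x\in\{0,2\}$ with the following property: the inward edges at $x^\uparrow,x^\downarrow$ and the outward edges at $x^\rightarrow,x^\leftarrow$ have time $t_x$, and all other edges at these ports have time $2-t_x$.

For a triple $(x,y,z)$, the remaining constraints are
\[
S(pr)\notin\{2-t_x,\,t_y\},\qquad S(qr)\notin\{t_y,\,2-t_z\},\qquad S(pr)\ne S(qr).
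\]
If $t_x=t_y=t_z$, the first two force $S(pr)=S(qr)=1$, violating the third. If $t_x\ne t_y$, take $S(pr)=t_x$ and $S(qr)=1$; the case $t_y\ne t_z$ is symmetric. Thus $\OPT\le180^\circ$ for yes-instances and $\OPT\ge270^\circ$ otherwise.

It remains to separate the vertices. Changing all angles by at most $\delta$ changes $\OPT$ by at most $|E|\delta$: sort the edges by scan time and delay the $j$th by $j\delta$. All edges have length at least $1$. So rational shifts of inverse polynomial size make the points distinct and change $\OPT$ by less than any prescribed positive constant.
\end{proof}

\subsection{Approximation Algorithms}

Let $\Lambda$ be the largest angle between adjacent edges, or $0$ if there are no such edges. Clearly $\Lambda\le\min(\OPT,180^\circ)$. For instances with small angles, the algorithm of~\cite[Section~3.1.2]{FKK} sweeps even and odd sectors in separate phases. We instead multiply all directions by a suitable integer.

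\begin{theorem}\label{thm:apx}
Given a $k$-coloring of an instance in 2D, one can compute in polynomial time a scan cover with scan time at most $(4\lceil\log k\rceil-1)\Lambda$. This is a $3$-approximation if $k=2$, and a $16\lceil c\rceil$-approximation if $k\le\chi^c$.
\end{theorem}

\begin{proof}
If $\Lambda=0$, take $S=0$. Otherwise let $s=\lceil120^\circ/\Lambda\rceil$. Then $120^\circ\le s\Lambda\le240^\circ$, because either $s=1$ or $\Lambda<120^\circ$. Obtain $\ell$ and $\theta$ from the given coloring as in the upper bound of Theorem~\ref{thm:main}(b), and set
\[
S(e)=4\Lambda\,\ell(e)+\frac{\Lambda}{120^\circ}\bigl(s\,\theta(e)\bmod360^\circ\bigr).
\]
The second term lies in $[0,3\Lambda)$. This gives the bound on the scan time, and shows that edges with different labels are scanned more than $\Lambda$ apart. Now let $e,f$ be adjacent edges with equal labels and angle $\alpha\le\Lambda$. By~\eqref{eq:angle}, $\theta(e)-\theta(f)\equiv\pm\alpha\pmod{360^\circ}$. Since $s$ is an integer,
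\[
|S(e)-S(f)|\ge\frac{\Lambda}{120^\circ}\|s\alpha\|=\frac{\Lambda}{120^\circ}\min(s\alpha,\,360^\circ-s\alpha)\ge\min(\alpha,\Lambda)=\alpha .
\]
So $S$ is a scan cover. For $k=2$, its scan time is at most $3\Lambda\le3\,\OPT$. In general, Theorem~\ref{thm:main}(b) gives
\[
\Lambda\lceil\log\chi\rceil\le\frac{\Lambda}{90^\circ}\,\OPT+2\Lambda\le4\,\OPT,
\]
and $k\le\chi^c$ implies $\lceil\log k\rceil\le\lceil c\rceil\lceil\log\chi\rceil$.
\end{proof}

Taking $k=\chi$ determines $\OPT$ up to an absolute constant, also for $\chi\le4$.

\begin{corollary}
Every instance in 1D or 2D satisfies $\frac14\Lambda\lceil\log\chi\rceil\le\OPT\le4\Lambda\lceil\log\chi\rceil$.
\end{corollary}

\section{Higher-Dimensional Point Sets}\label{sec:high}

For $d\ge3$, the chromatic number bounds $\OPT$ only from below~\cite{FKK}. Here we keep the orthant argument of~\cite[Section~3.2]{FKK}. Using windows strictly shorter than $90^\circ$ makes its choice of a generic basis unnecessary.

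\begin{observation}
Every instance in $\mathbb R^d$, $d\ge2$, satisfies $\OPT\ge90^\circ(\lceil\log\chi\rceil-d)/d$.
\end{observation}

\begin{proof}
In a scan cover with scan time $T$, let the heading of each vertex move from scan to scan at speed at most $1$. Split $[0,T]$ into $m=\lfloor T/90^\circ\rfloor+1$ equal windows. Color each vertex by recording which coordinates of its heading are positive at each of the $m$ midpoints. Every edge is scanned less than $45^\circ$ from some midpoint. At that midpoint, the headings of its ends are more than $90^\circ$ apart, so they have opposite signs in some coordinate. Hence $\lceil\log\chi\rceil\le dm\le d(T/90^\circ+1)$.
\end{proof}

\section{Conclusion and Open Problems}

On the line and in the plane, explicit formulas lead from scan covers to colorings and back, and this is all that the logarithmic bound requires. Two gaps remain in 2D. The best leading factor in the upper bound of Theorem~\ref{thm:main}(b) is at least $180^\circ$, by part (a); does $(180^\circ+o(1))\log\chi$ always suffice? And where between $3/2$ and $3$ is the approximation threshold for bipartite graphs?

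\end{document}
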